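\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Claim]{claim}
\declaretheorem[name=Definition,style=definition]{definition}
\declaretheorem[name=Remark,style=definition,sibling=theorem]{remark}
\newenvironment{clproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Dd}{\mathscr{D}}
\newcommand{\Gg}{\mathscr{G}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\IS}{\textnormal{\textsc{Distance-$r$ Independent Set}}}
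\newcommand{\DS}{\textnormal{\textsc{Distance-$r$ Dominating Set}}}
\newcommand{\hyp}{\mathsf{NP}\not\subseteq\mathsf{coNP/poly}}

\title{Kernelization of distance-$r$ independent sets beyond nowhere dense
graphs, with a matching lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Pilipczuk and Siebertz proved that \IS{} has a kernel of size
$\Oh(k^{1+\eps})$ on every nowhere dense graph class. We obtain kernels with
$\Oh(k^{1+\eps})$ vertices, for this problem and for \DS, on every monadically
dependent class that excludes a half-graph and a co-matching. Such classes may
be dense, and only polynomial kernels were known for them. Assuming $\hyp$, we
show that the result on independent sets is tight in two ways. Neither
half-graphs nor co-matchings can be allowed, and for every function
$\beta(k)=k^{1+o(1)}$ there is a nowhere dense class with no kernel of size
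$\Oh(\beta(k))$. In particular, nowhere dense classes do not in general admit
linear kernels.
\end{abstract}

\section{Introduction}

\paragraph{Independence and domination}
Let $G$ be a graph, let $A\subseteq V(G)$, and let $r$ be a positive integer.
We write $\alpha_r(G,A)$ for the largest size of a subset of $A$ in which any
two vertices are more than $r$ apart. We write $\gamma_r(G,A)$ for the smallest
size of a subset of $V(G)$ that has a vertex within distance $r$ of each vertex
of $A$. The argument $A$ is omitted when $A=V(G)$. The problems \IS{} and \DS{}
ask whether $\alpha_r(G)\ge k$ and whether $\gamma_r(G)\le k$. Their
\emph{annotated} versions have $A$ as part of the input.

A \emph{kernel} is a polynomial-time algorithm that replaces an instance by an
equivalent one of size bounded in terms of $k$. We allow the output to be
annotated. More generally, a \emph{compression} may output any string from
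which the answer is determined.

\paragraph{Sparse classes}
A \emph{depth-$\rho$ minor} of $G$ is obtained from a subgraph of $G$ by
contracting disjoint connected subgraphs of radius at most $\rho$. A class is
\emph{nowhere dense} if for every $\rho$ some complete graph is not a
depth-$\rho$ minor of any of its members. \DS{} has a linear kernel on classes
of bounded expansion~\cite{Drange}, and a kernel of size $\Oh(k^{1+\eps})$, for
every $\eps>0$, on nowhere dense classes~\cite{Eickmeyer}. Pilipczuk and
Siebertz~\cite{PS} proved the same bounds for \IS. They also showed that on
every other subgraph-closed class this problem is $\mathsf{W}[1]$-hard for some
$r$. Later work treated more general covering and packing problems on the same
sparse classes~\cite{AKK,ER}.

This leaves two questions. Does the almost linear bound extend to classes that
are not closed under subgraphs and contain dense graphs? And is the $\eps$ in
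the exponent needed?

\paragraph{Beyond sparsity}
A \emph{transduction} marks some vertex subsets of a graph with a fixed number
of colors, defines a new edge relation by a fixed first-order formula, and
takes an induced subgraph. A class is \emph{monadically dependent} if no
transduction produces all graphs from its members. Examples are nowhere dense
classes~\cite{AA} and classes of bounded merge-width~\cite{DT}. The latter
include all classes of bounded expansion or bounded twin-width.

A \emph{semi-ladder of length $\ell$} in a graph is a sequence of pairs of
vertices $(a_1,b_1),\dots,(a_\ell,b_\ell)$ such that
\[
b_j\in N[a_i]\quad\text{for all } i<j,
\qquad\text{and}\qquad
b_i\notin N[a_i]\quad\text{for all } i,
\]
where $N[\cdot]$ is the closed neighborhood. The \emph{semi-ladder index} of a
graph is the largest such $\ell$, and a class is \emph{semi-ladder-free} if the
index is bounded on it. Two special patterns, on distinct vertices, are the
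\emph{half-graph} ($a_ib_j$ is an edge if and only if $i\le j$) and the
\emph{co-matching} ($a_ib_j$ is an edge if and only if $i\ne j$). In both, edges
among the $a_i$ and among the $b_j$ are unrestricted. By Ramsey's theorem, a
class is semi-ladder-free exactly when it contains neither arbitrarily large
half-graphs nor arbitrarily large co-matchings~\cite{FPST}. The monadically
dependent classes without large half-graphs are the \emph{monadically stable}
classes~\cite{NOPRS}.

For brevity, we call a class \emph{tame} if it is monadically dependent and
semi-ladder-free. These classes were studied systematically by M\"ahlmann and
Siebertz~\cite{MS}. They include all nowhere dense classes, their fixed powers,
and map graphs. On tame classes, \textsc{Independent Set} and
\textsc{Dominating Set} have polynomial kernels by the work of Dreier,
M\"ahlmann, Mouawad, Siebertz and Vigny~\cite{DMMSV}; see also the discussion
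in~\cite{MS}, and~\cite{Guillemot} for set cover. To our knowledge, no almost
linear bound was known in this generality.

\paragraph{Contribution: duality}
The kernel of~\cite{PS} starts by covering $A$ with
$\Oh(\alpha_r(G,A)^{1+\eps})$ balls of radius $\lfloor r/2\rfloor$. In dense
graphs this can be impossible, as a clique shows for $r=1$. The statement
survives if radius is replaced by diameter.

\begin{restatable}{theorem}{duality}\label{thm:duality}
There is a polynomial-time algorithm that, given a graph $G$, a nonempty set
$A\subseteq V(G)$ and $r\ge1$, partitions $A$ into sets whose members are
pairwise at distance at most $r$ in $G$. For every tame class $\Cc$, every $r$
and every $\eps>0$, the number of sets is $\Oh(\alpha_r(G,A)^{1+\eps})$ when
$G\in\Cc$. If $\Cc$ also has bounded merge-width, this holds with $\eps=0$.
\end{restatable}

Here and in the next two theorems, the hidden constant depends only on $\Cc$,
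$r$ and $\eps$. For even distances and classes of bounded merge-width, a linear
duality between independence and domination was proved by Dumas~\cite{Dumas}.

\paragraph{Contribution: kernelization}
Our main result extends the theorem of~\cite{PS} to all tame classes.

\begin{restatable}{theorem}{kernelIS}\label{thm:is}
There is a polynomial-time algorithm that, given a graph $G$, a nonempty set
$A\subseteq V(G)$ and $r\ge1$, computes sets $B\subseteq A$ and $Y\supseteq B$
with
\[\alpha_r(G[Y],B)=\alpha_r(G,A).\]
For every tame class $\Cc$, every $r$ and every $\eps>0$, we have
$|Y|=\Oh(\alpha_r(G,A)^{1+\eps})$ when $G\in\Cc$. If $\Cc$ also has bounded
merge-width, this holds with $\eps=0$.
\end{restatable}

To obtain a kernel, let $c$ be the hidden constant. If $|Y|>ck^{1+\eps}$, then
$\alpha_r(G,A)>k$, and otherwise we output $(G[Y],B,k)$. The algorithm of the
theorem is the same for all classes and all $\eps$, and it needs no
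decomposition or sparse representation of $G$. The same method extends the
theorem of Eickmeyer et al.~\cite{Eickmeyer}.

\begin{restatable}{theorem}{kernelDS}\label{thm:ds}
There is a polynomial-time algorithm that, given a graph $G$, a nonempty set
$A\subseteq V(G)$ and $r\ge1$, computes sets $B\subseteq A$ and $Y\supseteq B$
with
\[\gamma_r(G[Y],B)=\gamma_r(G,A).\]
For every tame class $\Cc$, every $r$ and every $\eps>0$, we have
$|Y|=\Oh(\gamma_r(G,A)^{1+\eps})$ when $G\in\Cc$.
\end{restatable}

The proofs in~\cite{Eickmeyer,PS} use uniform quasi-wideness, which fails for
cliques. We replace it with a partition lemma (Lemma~\ref{lem:partition}).
Given a first-order definable partition into $m$ parts, the lemma finds another
partition into $\Oh(m^{1+\eps})$ parts. For each new part, the vertices that
dominate some but not all of its members lie in a constant number of old parts.
If the old parts come from Theorem~\ref{thm:duality}, then a solution contains
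only a constant number of such vertices. It is therefore enough to keep a
constant number of representatives of each new part. For domination we apply
the lemma twice.

\paragraph{Contribution: lower bounds}
On a nowhere dense class the graph $G[Y]$ has $\Oh(|Y|^{1+\eps})$ edges, so the
kernels above take $k^{1+o(1)}$ bits. We show that no smaller bound holds for
all such classes. This answers the second question.

\begin{restatable}{theorem}{exponent}\label{thm:exponent}
Assume $\hyp$. For every function $\beta\colon\N\to\N$ with
$\beta(k)\le k^{1+o(1)}$ there is a nowhere dense class $\Cc$, closed under
subgraphs, such that for every $r\ge1$ neither \IS{} nor \DS{} on $\Cc$ has a
compression to $\Oh(\beta(k))$ bits.
\end{restatable}

In particular, kernels with $k\cdot(\log k)^{\Oh(1)}$ vertices and edges are
excluded. The class depends on $\beta$ and is built by diagonalization.

One might also hope to prove Theorem~\ref{thm:is} for all monadically stable
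classes, where first-order model checking is fixed-parameter
tractable~\cite{DEMMPT}. This fails for every radius.

\begin{restatable}{theorem}{patterns}\label{thm:patterns}
Assume $\hyp$ and let $r\ge1$. There are two monadically dependent classes, one
without large half-graphs and one without large co-matchings, on each of which
\IS{} has no compression of polynomial size.
\end{restatable}

For $r=1$ and bounded twin-width, the absence of polynomial kernels was
known; see~\cite{BKRTW}. Monadic dependence cannot be dropped either: the
subgraphs of $1$-subdivisions form a semi-ladder-free class to which the
hardness theorem of~\cite{PS} applies.

\paragraph{Organization}
Section~\ref{sec:prelims} states the results we cite and derives some basic
tools. Theorem~\ref{thm:duality} is proved in Section~\ref{sec:duality}, the
kernels are constructed in Section~\ref{sec:kernel}, and the lower bounds are
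proved in Section~\ref{sec:hardness}.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Graphs}
Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. A vertex $u$
\emph{dominates} $v$ if $v\in N[u]$. This relation is reflexive and symmetric.
A set $X$ dominates a set $A$ if each vertex of $A$ is dominated by a vertex of
$X$. The \emph{trace} of $v$ on $X$ is $N[v]\cap X$. The power $G^r$ joins
distinct vertices that are at distance at most $r$ in $G$. The subdivision
$G^{(r)}$ replaces each edge by a path of length $r$. In algorithms we may
assume $r\le|V(G)|$.

\paragraph{Neighborhood complexity}
Transductions preserve monadic dependence, because they compose. They also
preserve bounded merge-width~\cite{DT}. We use the following two results. No
other property of merge-width is needed.

\begin{theorem}[\cite{BG,DEMMPT,DMMPT}]\label{thm:nc}
Let $\Dd$ be a monadically dependent class and let $\eps>0$. For $G\in\Dd$ and
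nonempty $X\subseteq V(G)$, there are $\Oh(|X|^{1+\eps})$ distinct sets
$N(v)\cap X$ with $v\in V(G)$. If $\Dd$ has bounded merge-width, then this
holds with $\eps=0$, and the chromatic number of every induced subgraph of $G$
is bounded by a function of its clique number.
\end{theorem}

The first statement is from~\cite{DMMPT}. Its monadically stable case, which
suffices for us, is from~\cite{DEMMPT}. The statements on merge-width are
from~\cite{BG}.

Given a linear order of the vertices, an \emph{alternation} of a vertex set is a
pair of consecutive vertices of which exactly one is in the set.

\begin{theorem}[Welzl~\cite{Welzl}; see also~\cite{DEMMPT}]\label{thm:welzl}
Fix reals $c\ge1$ and $d>1$. Let $G$ be a graph on $n\ge2$ vertices in which,
for every nonempty $X$, there are at most $c|X|^d$ distinct sets $N(v)\cap X$.
Then $V(G)$ has a linear order in which every open neighborhood has
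$\Oh(n^{1-1/d}\log n)$ alternations.
\end{theorem}

\paragraph{Definability}
Our algorithms are correct and run in polynomial time on all graphs. In
\emph{size estimates}, up to the end of Section~\ref{sec:kernel}, the input
graph ranges over a fixed tame class $\Cc$ and $r$ is fixed. A \emph{constant}
is a number independent of the input. A relation or partition constructed from
the input is \emph{definable} if one first-order formula, independent of the
input, defines it in some coloring of the input graph. Thus a definition may
refer to any constant number of vertex subsets.

We write $x\lesssim y$ if for every $\eps>0$ there is a constant $c$ with
$x\le c(1+y)^{1+\eps}$, and if this also holds for $\eps=0$ when $\Cc$ has
bounded merge-width. This relation is transitive and is preserved by sums of a
constant number of terms.

\begin{lemma}\label{lem:refine}
Let $\Pp$ be a definable partition of $V(G)$, let $\varphi$ be a definable
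binary relation, and let $X\subseteq V(G)$. Split each part of $\Pp$ according
to the set $\{x\in X:\varphi(v,x)\}$ associated with its members $v$. The
resulting partition $\Pp'$ is definable, and $|\Pp'|\lesssim|\Pp|+|X|$.
\end{lemma}

\begin{proof}
Definability follows by making $X$ a color. Let $T$ contain one vertex of
$P\setminus X$ for each part $P\not\subseteq X$. Form a bipartite graph by
joining each $v\notin X\cup T$ to the vertices $x\in X$ with $\varphi(v,x)$ and
to the vertex of $T$ in its own part. This graph is obtained from $G$ by a fixed
transduction. Two vertices outside $X\cup T$ with the same neighborhood lie in
the same part of $\Pp'$. Now apply Theorem~\ref{thm:nc} to $X\cup T$.
\end{proof}

For binary relations $\varphi$ and $\psi$, a \emph{grid of order $t$} consists
of vertices $a_i,b_j,z_{ij}$, for $i,j\in[t]$, such that
\[
\varphi(a_{i'},z_{ij})\iff i'=i
\qquad\text{and}\qquad
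\psi(b_{j'},z_{ij})\iff j'=j .
\]

\begin{lemma}\label{lem:grid}
For definable $\varphi$ and $\psi$ there is a constant $t$ such that no grid of
order $t$ exists.
\end{lemma}

\begin{proof}
In a grid the $a_i$ are distinct, and so are the $b_j$ and the $z_{ij}$. From a
grid of order $2t$ we can keep $t$ rows and $t$ columns so that no $a_i$ equals
any $b_j$. By choosing a color $M$ among the $z_{ij}$, the formula
$\exists z\,(M(z)\wedge\varphi(x,z)\wedge\psi(y,z))$ can be made to define any
bipartite graph between the $a_i$ and the $b_j$. Grids of unbounded order would
thus let us transduce all bipartite graphs, and hence all graphs.
\end{proof}

\paragraph{Powers and distances}
The next lemma lets us work in $G^r$. It can also be derived from the results
of~\cite{MS} on existential positive formulas.

\begin{lemma}\label{lem:powers}
If $\Cc$ is tame, then so is $\{G^r:G\in\Cc\}$, for every $r\ge1$.
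\end{lemma}

\begin{proof}
Taking a power is a transduction, so we only need to bound the semi-ladder
index. By induction, let $h$ bound the indices of $G$ and $G^r$ for $G\in\Cc$.
Suppose that $G^{r+1}$ can have arbitrarily long semi-ladders $(a_i,b_i)$. For
$i<j$ choose $z_{ij}$ with $\dist(a_i,z_{ij})\le1$ and $\dist(z_{ij},b_j)\le r$.
Since $a_i$ and $b_i$ are always more than $r+1$ apart,
\[\dist(a_j,z_{ij})>1\qquad\text{and}\qquad\dist(z_{ij},b_i)>r.\]
By Ramsey's theorem for triples, we can pass to a semi-ladder of arbitrarily
large length $2n$ in which each condition on the left below holds either for
all $i<j<k$ or for none. If it holds for all, then the pairs on the right form a
semi-ladder of length at least $n$.
\[
\begin{array}{l@{\qquad}ll}
\dist(a_i,z_{jk})\le1 & (a_{2p},\,z_{2p-1,2p})_{p\in[n]} & \text{in } G,\\[2pt]
\dist(a_j,z_{ik})\le1 & (a_p,\,z_{1,p})_{1<p\le 2n} & \text{in } G,\\[2pt]
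\dist(z_{ij},b_k)\le r & (z_{2p-1,2p},\,b_{2p-1})_{p\in[n]} & \text{in } G^r,\\[2pt]
\dist(z_{ik},b_j)\le r & (z_{p,2n},\,b_p)_{1\le p<2n} & \text{in } G^r.
\end{array}
\]
For $n>h$, therefore, none of the four conditions ever holds. Then the vertices
$a_i,b_j,z_{ij}$ with $i\le n<j$ form a grid of order $n$ for the relations
$\dist\le1$ and $\dist\le r$. This contradicts Lemma~\ref{lem:grid}.
\end{proof}

The last tool is an analogue of the short paths closure
of~\cite{Drange,Eickmeyer}.

\begin{lemma}\label{lem:paths}
Given $G$, $B\subseteq V(G)$ and $r$, one can compute in polynomial time a set
$Y\supseteq B$ with $\alpha_r(G[Y],B)=\alpha_r(G,B)$ and
$\gamma_r(G[Y],B)=\gamma_r(G,B)$. Moreover, $|Y|\lesssim|B|$.
\end{lemma}

\begin{proof}
The \emph{profile} of a vertex $v$ on a set $X$ is the function
$x\mapsto\min(\dist(v,x),r+1)$ on $X$. Let $Y_0=B$, and obtain $Y_{i+1}$ from
$Y_i$ by adding one vertex of each profile realized on $Y_i$. Put $Y=Y_r$.
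Applying Lemma~\ref{lem:refine} to the relations $\dist\le j$, for
$0\le j\le r$, gives $|Y_{i+1}|\lesssim|Y_i|$. Hence $|Y|\lesssim|B|$.

We show by induction on $\ell\in[r]$ that vertices $u,v\in Y_i$ at distance
$\ell$ in $G$ are at distance $\ell$ in $G[Y_{i+\ell-1}]$. This is clear for
$\ell=1$. For $\ell>1$, consider the successor of $u$ on a shortest path to $v$.
Some $u'\in Y_{i+1}$ has the same profile on $Y_i$. It is adjacent to $u$ and at
distance $\ell-1$ from $v$, so the induction hypothesis applies to $u'$ and $v$.

Thus $G[Y]$ preserves all distances up to $r$ between vertices of $Y_1$. This
gives the first equality. For the second, replace each vertex of a solution in
$G$ by a vertex of $Y_1$ with the same profile on $B$.
\end{proof}

\section{Duality in tame classes}\label{sec:duality}

The goal of this section is the following statement.

\duality*

We first show that sets without large cliques contain almost spanning
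independent sets, up to a factor $n^\eps$. For monadically stable classes this
also follows from the decompositions of Braunfeld et al.~\cite{BNOS}. We give a
direct argument.

\begin{lemma}\label{lem:cliques}
Let $\omega$ be a constant. If $H\in\Cc$ and $Z\subseteq V(H)$ contains no
clique on more than $\omega$ vertices, then $|Z|\lesssim\alpha_1(H,Z)$.
\end{lemma}

\begin{proof}
If $\Cc$ has bounded merge-width, then $H[Z]$ has bounded chromatic number by
Theorem~\ref{thm:nc}. In general, let $n=|Z|\ge2$ and fix $\delta>0$. By
Theorems~\ref{thm:nc} and~\ref{thm:welzl}, we can order $Z$ so that each open
neighborhood in $H[Z]$ has at most $\kappa$ alternations, where
$1\le\kappa=\Oh(n^\delta)$. The same bound holds in every induced subgraph. Put
$L=\lceil\log_2n\rceil$ and $\lambda=8\kappa(L+1)$.

\begin{claim}
Every induced subgraph $F$ of $H[Z]$ with clique number $j\ge2$ has an induced
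subgraph on at least $|V(F)|/\lambda$ vertices with clique number less than $j$.
\end{claim}

\begin{clproof}
For $0\le\ell\le L$, cut $V(F)$ into \emph{blocks of level $\ell$}: consecutive
intervals of length $2^\ell$, the last possibly shorter. Call a block
\emph{covered} if it is contained in the open neighborhood of a vertex of $F$.
A covered block has clique number less than $j$. The block of level $L$ is
$V(F)$ and is not covered.

For a non-isolated vertex $v$, let $\ell(v)<L$ be the largest level at which the
block containing $v$ is covered. There is a set $U$ of at least $|V(F)|/(L+1)$
vertices that are either all isolated or all have the same value
$\ell(v)=\ell$. In the first case we are done, so assume the second.

Let $u\in U$. If $v\in U$ is adjacent to $u$, then the block of level $\ell+1$
containing $v$ meets $N_F(u)$ but is not contained in it. So this block contains
an alternation of $N_F(u)$. Hence $N_F(u)\cap U$ meets at most $2\kappa$ blocks
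of level $\ell$.

Select each block of level $\ell$ independently with probability $1/(4\kappa)$.
Keep $u\in U$ if its block is selected and no other selected block meets
$N_F(u)\cap U$. Each $u$ is kept with probability at least $1/(8\kappa)$. Kept
vertices in different blocks are non-adjacent, and their blocks are covered. So
the kept vertices have clique number less than $j$, and in some outcome there
are at least $|U|/(8\kappa)$ of them.
\end{clproof}

Applying the claim at most $\omega-1$ times gives
$\alpha_1(H,Z)\ge n/\lambda^{\omega-1}$. Since $\delta$ was arbitrary, the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
Work in $H=G^r$. Start with $Z=\emptyset$. While there are two distinct
non-adjacent vertices $x,y\in A$ with the same trace on $Z$, add $x$ to $Z$. The
vertex $x$ is new, because it dominates itself but not $y$. When the process
stops, partition $A$ according to traces on $Z$. Every part is a clique of $H$.

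Let $(x_1,y_1),(x_2,y_2),\dots$ be the pairs chosen. If $i<j$ and $x_i$
dominates $x_j$, then $x_i$ dominates $y_j$ as well, since $x_i$ was already in
$Z$ at step $j$. Also, $x_i$ does not dominate $y_i$. Hence a clique in $Z$
yields a semi-ladder of the same length in $H$.

By Lemma~\ref{lem:powers}, $H$ ranges over a tame class, so the cliques in $Z$
have constant size. Lemma~\ref{lem:cliques} gives
$|Z|\lesssim\alpha_1(H,A)=\alpha_r(G,A)$. By Lemma~\ref{lem:refine}, the number
of parts is $\lesssim|Z|$.
\end{proof}

Note that this partition is definable in $H$, using $A$ and $Z$ as colors.

\section{Kernelization}\label{sec:kernel}

We now prove the main theorem.

\kernelIS*

The lemmas of this section concern a graph $H$, which in the applications is
$G^r$. In size estimates $H$ ranges over a tame class, as
Lemma~\ref{lem:powers} permits. We write $h$ for its semi-ladder index and $n$
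for its number of vertices. The first entries of a semi-ladder are distinct, so
$h\le n$ in every graph.

\paragraph{Partitions of bounded width}
The construction rests on the following notion.

\begin{definition}
A vertex is \emph{mixed} on a set $K$ if it dominates some but not all vertices
of $K$. Let $\Kk$ and $\Qq$ be partitions of $V(H)$. The \emph{width of $\Kk$
over $\Qq$} is the least $w$ such that, for every $K\in\Kk$, the vertices mixed
on $K$ lie in at most $w$ parts of $\Qq$.
\end{definition}

\begin{lemma}\label{lem:partition}
Given $H$, a partition $\Qq$ of $V(H)$ and a threshold $t\ge1$, one can compute
in polynomial time a partition $\Kk$ of $V(H)$ of width less than $t$ over
$\Qq$. If $\Qq$ is definable, then for a suitable constant $t$ the partition
$\Kk$ is definable and $|\Kk|\lesssim|\Qq|$.
\end{lemma}

\begin{proof}
The algorithm works in rounds $i=0,1,\dots$ and builds sets
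$\emptyset=Z_0\subseteq Z_1\subseteq\cdots$. Initially all vertices are
\emph{active}. In round $i$, let $P_i(v)$ be the set of all vertices with the
same trace on $Z_i$ as $v$. Call a vertex \emph{special for $v$} if it dominates
$v$ and is mixed on $P_i(v)$. Let $J_i(v)$ be the set of parts of $\Qq$ that
contain a vertex special for $v$.

Divide the active vertices into \emph{groups} according to the pair
$(P_i(v),J_i(v))$. Process each group $K$, with pair $(P,J)$, as follows.
\begin{enumerate}
\item If $|J|<t$, make $K$ a part of $\Kk$ and deactivate its vertices.
\item Otherwise, fix distinct parts $Q_1,\dots,Q_t\in J$. For $p=1,2,\dots$,
choose a vertex $v_p\in K$ that is not dominated by any $z_{p',j}$ with $p'<p$.
Then, for each $j\in[t]$, choose $z_{p,j}\in Q_j$ special for $v_p$. Stop when
no $v_p$ can be chosen.
\end{enumerate}
The set $Z_{i+1}$ consists of $Z_i$ and all the vertices $z_{p,j}$ chosen for
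all groups. The algorithm ends when no vertex is active.

In the second case the $v_p$ are distinct, because $z_{p,1}$ dominates $v_p$. So
each round takes polynomial time. In the first case, a vertex mixed on $K$ is
also mixed on $P\supseteq K$, and is therefore special for some vertex of $K$.
It lies in a part from $J$. Hence $\Kk$ has width less than $t$.

\begin{claim}\label{cl:rounds}
There are at most $h+1$ rounds.
\end{claim}

\begin{clproof}
Suppose that $v$ is still active after rounds $0,\dots,\ell-1$. In each such
round $i$ its group falls under the second case. So some $a_i\in Z_{i+1}$
dominates $v$ and fails to dominate some $b_i\in P_i(v)$. For $i<j$, the vertex
$b_j$ has the same trace as $v$ on $Z_j\supseteq Z_{i+1}$, so $a_i$ dominates
$b_j$. The pairs $(a_i,b_i)$ form a semi-ladder, and thus $\ell\le h$.
\end{clproof}

This proves the first assertion. Now assume that $\Qq$ is definable. Let $t$ be
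the constant of Lemma~\ref{lem:grid} for the relations ``$x$ dominates $z$'' and
``$y$ and $z$ lie in the same part of $\Qq$''.

\begin{claim}\label{cl:steps}
For each group, the number of chosen vertices $v_p$ is bounded by a constant.
\end{claim}

\begin{clproof}
Color each pair $p<p'$ by the set of those $j\in[t]$ for which $z_{p',j}$
dominates $v_p$. There are $2^t$ colors. If the sequence is long enough, then
Ramsey's theorem gives a subsequence of length $\max(t,h+2)$ in which all pairs
have the same color $S$. Renumber it as $1,2,\dots$. Recall that $z_{p,j}$
dominates $v_p$ and dominates no later $v_{p'}$.

If some $j$ belongs to $S$, then $z_{p',j}$ dominates $v_p$ exactly when
$p\le p'$. So the pairs $(v_{p+1},z_{p,j})$, for $p\in[h+1]$, form a semi-ladder
of length $h+1$, which is impossible.

If $S=\emptyset$, then $z_{p',j}$ dominates $v_p$ exactly when $p=p'$. Choose
$q_j\in Q_j$ for each $j$. The vertices $v_p,q_j,z_{p,j}$, for $p,j\in[t]$, form
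a grid of order $t$, contrary to the choice of $t$.
\end{clproof}

It remains to count the groups. Let $T$ contain one vertex of each part of
$\Qq$. With $Z_i$ as a color, the relation ``the part of $\Qq$ containing $y$
has a vertex special for $v$'' is definable. The set of $y\in T$ related to $v$
describes $J_i(v)$. Apply Lemma~\ref{lem:refine} to traces on $Z_i$, and then to
this relation on $T$. It shows that the partition by $(P_i(v),J_i(v))$ is
definable and has $\lesssim|Z_i|+|\Qq|$ parts.

By Claim~\ref{cl:steps}, we get $|Z_{i+1}|\lesssim|Z_i|+|\Qq|$. By
Claim~\ref{cl:rounds}, the number of rounds is bounded by a constant, so the
total number of groups is $\lesssim|\Qq|$. Finally, $\Kk$ is definable if we use
as colors the sets $Z_i$ and the sets of vertices deactivated in each round.
\end{proof}

All thresholds $t>n$ give the same partition. An algorithm that does not know
the suitable constant can therefore try every $t\in[n+1]$.

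\paragraph{Domination cores}
Next we choose representatives in each part. They form a domination core in the
sense of Dawar and Kreutzer~\cite{DK}. Polynomial bounds of this kind for
semi-ladder-free set systems are known~\cite{FPST,Guillemot}. We include a
proof in which the running time does not depend on $h$.

\begin{lemma}\label{lem:small}
Given $H$, a set $K\subseteq V(H)$ and $p\ge1$, one can compute in polynomial
time a set $L\subseteq K$ with $|L|<(p+1)^{h+1}$ such that every set of at most
$p$ vertices that dominates $L$ also dominates $K$.
\end{lemma}

\begin{proof}
Start with $L=K$ and repeat the following step. Put $C=L$. While some vertex $u$
satisfies
\[|C|/(p+1)\le|N[u]\cap C|<|C|,\]
replace $C$ by $N[u]\cap C$. If $|C|\le p$ at the end, output $L$. Otherwise
delete an arbitrary vertex $v\in C$ from $L$.

The deletion is safe. Let $X$ have at most $p$ vertices and dominate
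$L\setminus\{v\}$. If no vertex of $X$ dominated all of $C$, then $X$ would
dominate fewer than $p|C|/(p+1)\le|C|-1$ vertices of $C$. This is impossible, so
$X$ dominates $v$.

Within one step, pair each chosen vertex $u$ with a vertex of the current set
$C\setminus N[u]$. These pairs form a semi-ladder, so $C$ is replaced at most $h$
times. The output therefore satisfies $|L|\le(p+1)^h|C|<(p+1)^{h+1}$.
\end{proof}

Call a vertex set \emph{$c$-thin} with respect to a partition if it has at most
$c$ vertices in each part.

\begin{lemma}\label{lem:core}
Given $H$, $A\subseteq V(H)$, a partition $\Qq$ of $V(H)$ and $c\ge1$, one can
compute in polynomial time a set $B\subseteq A$ such that every set that is
$c$-thin with respect to $\Qq$ and dominates $B$ also dominates $A$. If $\Qq$ is
definable and $c$ is bounded by a constant, then $|B|\lesssim|\Qq|$.
\end{lemma}

\begin{proof}
For a threshold $t$, compute $\Kk$ by Lemma~\ref{lem:partition}, and let $w$ be
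its width over $\Qq$. For each $K\in\Kk$, apply Lemma~\ref{lem:small} to
$K\cap A$ with $p=cw+1$. Let $L_K$ be the result, and put $B=\bigcup_K L_K$.

Let $X$ be $c$-thin and dominate $B$, and let $K\in\Kk$. If some vertex of $X$
dominates all of $K$, then $K\cap A$ is dominated. Otherwise $L_K$ is dominated
by the vertices of $X$ that are mixed on $K$. There are at most $cw$ of them, so
they dominate $K\cap A$. Hence $X$ dominates $A$.

Try all $t\in[n+1]$ and output the smallest $B$. For the suitable threshold,
$w$ is bounded by a constant and $|B|\le(cw+2)^{h+1}|\Kk|\lesssim|\Qq|$.
\end{proof}

\paragraph{Independent sets}
The main theorem now follows by an exchange argument.

\begin{proof}[Proof of Theorem~\ref{thm:is}]
Let $H=G^r$. Let $\Qq$ consist of the cliques from Theorem~\ref{thm:duality},
together with $V(H)\setminus A$ if this set is nonempty. Then $\Qq$ is
definable and $|\Qq|\lesssim\alpha_r(G,A)$. Every independent subset of $A$ is
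$1$-thin with respect to $\Qq$. Compute $B$ by Lemma~\ref{lem:core} with $c=1$.

Among the maximum independent sets of $H[A]$, choose $I$ with as many vertices
in $B$ as possible. Suppose that some $v\in I$ is not in $B$. The $1$-thin set
$I\setminus\{v\}$ does not dominate $v\in A$, so it fails to dominate some
$b\in B$. Then $(I\setminus\{v\})\cup\{b\}$ is an independent set of the same
size with more vertices in $B$, a contradiction. Hence
$\alpha_r(G,B)=\alpha_r(G,A)$.

Finally, compute $Y$ from $G$ and $B$ by Lemma~\ref{lem:paths}. We have
$|Y|\lesssim|B|\lesssim\alpha_r(G,A)$.
\end{proof}

\paragraph{Dominating sets}
For domination we need a partition with respect to which minimum solutions are
thin. Another application of Lemma~\ref{lem:partition} provides it.

\kernelDS*

\begin{lemma}\label{lem:dsstep}
Given $H$, $A\subseteq V(H)$ and a set $D$ that dominates $A$, one can compute
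in polynomial time a set $B\subseteq A$ such that every minimum-size set
dominating $B$ also dominates $A$. Moreover, $|B|\lesssim|D|$.
\end{lemma}

\begin{proof}
Partition $A$ according to traces on $D$, and add the part $V(H)\setminus A$ if
it is nonempty. The resulting partition $\Qq$ is definable, and
$|\Qq|\lesssim|D|$ by Lemma~\ref{lem:refine}. Each part contained in $A$ is
dominated by a single vertex of $D$.

For a threshold $t$, apply Lemma~\ref{lem:partition} to $\Qq$. Let $\Rr$ be the
resulting partition, let $w$ be its width over $\Qq$, and put $c=w+1$. Consider
a part $R\in\Rr$ and a vertex of $A$ dominated by some vertex of $R$. This vertex
is either dominated by every vertex of $R$ or mixed on $R$. Therefore
\begin{equation}\label{eq:thin}
A\cap\bigcup_{u\in R}N[u]\quad\text{is dominated by at most $c$ vertices,}
\end{equation}
namely by any one vertex of $R$ together with at most $w$ vertices of $D$.

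It follows that, for every $B\subseteq A$, every minimum-size set $X$ dominating
$B$ is $c$-thin with respect to $\Rr$. Indeed, if $|X\cap R|>c$, then we could
replace $X\cap R$ by the vertices from~\eqref{eq:thin}. So we may take for $B$
the output of Lemma~\ref{lem:core} for $A$, $\Rr$ and $c$.

Try all $t\in[n+1]$ and output the smallest $B$. For the suitable threshold,
$\Rr$ is definable and $c$ is bounded by a constant, so
$|B|\lesssim|\Rr|\lesssim|\Qq|\lesssim|D|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ds}]
Let $H=G^r$ and $\gamma=\gamma_r(G,A)$. The greedy set cover algorithm finds a
set $D$ that dominates $A$ in $H$ and has size at most $\gamma(1+\ln|A|)$.
Replace $A$ by the output of Lemma~\ref{lem:dsstep}. This does not change
$\gamma$. Repeat both steps until the set no longer shrinks, and call the final
set $B$.

For every $\delta>0$ we then have
$|B|=\Oh\big((\gamma(1+\ln|B|))^{1+\delta}\big)$. Hence
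$|B|=\Oh(\gamma^{1+\eps})$ for every $\eps>0$. Lemma~\ref{lem:paths} supplies
$Y$.
\end{proof}

\begin{remark}
On tame classes of bounded merge-width, \DS{} also has a kernel with a linear
number of vertices, if the running time may depend on the class. In the
analysis, apply~\eqref{eq:thin} with an optimal $D$. This gives a constant $c$
and a partition $\Rr$ with $\Oh(\gamma)$ parts. A set dominating $A$ in which no
$c+1$ vertices can be traded for at most $c$ is then $c$-thin, so it has size
$\Oh(\gamma)$. Local search finds such a set in time $n^{\Oh(c)}$. Now apply
Lemmas~\ref{lem:dsstep} and~\ref{lem:paths} once.
\end{remark}

\section{Hardness of smaller and more general kernels}\label{sec:hardness}

Both lower bounds use a gadget that removes the annotation. It is a variant of
the gadgets in~\cite{Drange,PS}.

\begin{lemma}\label{lem:hub}
Let $A\subseteq V(G)$. Obtain $G^+$ by adding vertices $x$ and $y$, joining $x$
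to each vertex of $V(G)\setminus A$ by a new path of length $\ell$, and joining
$x$ to $y$ by a new path of length $\ell'$.
\begin{enumerate}
\item[(a)] If $r\ge2$, $\ell=\lfloor r/2\rfloor$ and $\ell'=\lceil r/2\rceil$,
then $\alpha_r(G^+)=\alpha_r(G,A)+1$.
\item[(b)] If $\ell=\ell'=r$, then $\gamma_r(G^+)=\gamma_r(G,A)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every vertex of $A$ is more than $\ell$ away from $x$. A path between vertices
of $G$ that uses a new edge passes through $x$.

In~(a), no new path of length at most $r$ joins two vertices of $A$, and $y$ is
more than $r$ away from $A$. Any two vertices outside $A$ are within distance
$r$ through $x$. The equality follows.

In~(b), $x$ is within distance $r$ of exactly the vertices outside $A$, which
gives the upper bound. Conversely, a solution in $G^+$ contains a vertex of the
path from $x$ to $y$, and such vertices are more than $r$ away from $A$. Delete
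them, and move every other new vertex of the solution to the end of its path in
$G$. The result is a solution for $A$ in $G$.
\end{proof}

\paragraph{The exponent}
We begin with the bound on the size of kernels.

\exponent*

The proof follows the approach of Fortnow and Santhanam~\cite{FS} and Dell and
van Melkebeek~\cite{DvM}: we pack many instances of a hard problem into one
instance with a small parameter. The packing must have large girth. We store
the instances in the edges of a graph of large girth, and attach a small gadget
that reads and checks the data at one vertex.

Fix an $\mathsf{NP}$-complete language $L\subseteq\{0,1\}^*$. Fix $g_0\ge3$ such
that, for all $s\ge2$, the set $L\cap\{0,1\}^s$ is accepted by a
nondeterministic circuit of size at most $s^{g_0}$. Circuits have fan-in two.
For $g\ge g_0$ and $s\ge2$, put
\[d=s^2,\qquad q=4(2d)^g,\qquad m=dq,\qquad T=ms.\]

\begin{lemma}\label{lem:composition}
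There is an absolute constant $C$ such that for all $g\ge g_0$ and $s\ge2$ there
are integers $k\le n\le Cgm$ with the following property. To each tuple of $T$
strings of length $s$ one can assign a graph $G$ on $[n]$ such that
\begin{enumerate}
\item $G$ has girth greater than $g$;
\item $\alpha_1(G)\ge k$ if and only if some string of the tuple is in $L$; and
\item each entry of the adjacency matrix of $G$ is a constant, a fixed bit of
the tuple, or the negation of such a bit.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct a bipartite graph $F$ of girth greater than $g$. One side is
a set $U$ of size $m$. The other is a union of disjoint sets $V_1,\dots,V_d$ of
size $q$ each. Every $u\in U$ will have exactly one neighbor $f_j(u)$ in each
$V_j$. Add the edges one at a time, keeping all degrees at most $2d$. When we
choose $f_j(u)$, fewer than $m/(2d)=q/2$ vertices of $V_j$ have degree $2d$. At
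most $2(2d)^g=q/2$ vertices are within distance $g$ of $u$. So some vertex of
$V_j$ is of neither kind, and we choose it.

Distribute the $T=ms$ strings among the vertices of $U$, giving $s$ strings to
each. Let $x_u\in\{0,1\}^d$ be the concatenation of the strings given to $u$.

Next consider a circuit with inputs $p_u$ for $u\in U$, inputs $y_{v,b}$ for
$v\in V_1\cup\dots\cup V_d$ and $b\in\{0,1\}$, and additional witness inputs. It
checks the following conditions.
\begin{itemize}
\item Some $p_u$ is true.
\item For each $j\in[d]$, exactly one input $y_{v,b}$ with $v\in V_j$ is false.
Let $z_j$ be its index $b$.
\item When $z_1\dots z_d$ is cut into $s$ strings of length $s$, the witness
inputs certify that one of them is in $L$.
\end{itemize}
The circuit does not depend on the tuple, and its size is
$\Oh(m+dq+s^{g_0+1})=\Oh(m)$. With one extra variable for each gate, its
acceptance is expressed by a $3$-CNF formula $\Psi$ with $\Oh(m)$ variables and
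clauses.

Apply the textbook reduction to \textsc{Independent Set}. For each variable,
take an edge joining its two literals. For each clause, take a clique on its
literal occurrences, and join each occurrence to the opposite literal. Call this
graph $G_0$, and let $k_0$ be the number of variables plus the number of
clauses. Then $\alpha_1(G_0)\le k_0$, and the independent sets of size $k_0$
select exactly the satisfying assignments of $\Psi$.

For all $u\in U$ and $j\in[d]$, add a \emph{data edge} between the positive
literals $p_u$ and $y_{f_j(u),b}$, where $b$ is the $j$th bit of $x_u$. Call the
resulting graph $G_1$.

\begin{claim}
We have $\alpha_1(G_1)\ge k_0$ if and only if some string of the tuple is in
$L$.
\end{claim}

\begin{clproof}
An independent set of size $k_0$ gives a satisfying assignment in which no data
edge has two true ends. Take $u$ with $p_u$ true. For each $j$, the other end of
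the $j$th data edge at $p_u$ is false, so $z_j$ is the $j$th bit of $x_u$. Hence
one of the strings given to $u$ is in $L$.

Conversely, suppose that a string given to $u$ is in $L$. Make $p_u$ the only
true variable of its kind, and make $y_{v,b}$ false exactly when it is joined to
$p_u$ by a data edge. With a suitable witness, this extends to a satisfying
assignment in which no data edge has two true ends.
\end{clproof}

Obtain $G$ from $G_1$ by subdividing each edge of $G_0$ exactly $2g$ times. The
data edges are not subdivided. Subdividing an edge twice raises the independence
number by exactly one~\cite{Poljak}. So the second property holds with
$k=k_0+g|E(G_0)|$. The graph has $n=\Oh(gm)$ vertices, and $k\le n$. The third
property is immediate from the construction.

A cycle that uses a subdivided edge has length greater than $g$. The map
$p_u\mapsto u$, $y_{v,b}\mapsto v$ sends distinct data edges to distinct edges
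of $F$. So a cycle of data edges maps to a closed trail of the same length in
$F$, and its length is also greater than $g$.
\end{proof}

Let $\nu(s)$ be the minimum size of a nondeterministic circuit that accepts
$\{0,1\}^s\setminus L$. We need the covering argument of~\cite{DvM,FS} for a
single input length.

\begin{lemma}\label{lem:cover}
Suppose that a circuit of size $S$ maps each tuple of $T$ strings of length $s$
to a string of length less than $T$, and that the output determines whether some
string of the tuple is in $L$. Then $\nu(s)=\Oh(S+sT)$.
\end{lemma}

\begin{proof}
Let $W\subseteq\{0,1\}^s\setminus L$ be nonempty. There are fewer than $2^T$
outputs, so some output is produced by at least $(|W|/2)^T$ tuples from $W^T$.
At least half of the strings of $W$ occur in these tuples. Record the output,
remove these strings from $W$, and repeat.

Starting from $W=\{0,1\}^s\setminus L$, we record at most $s+1$ outputs. A string
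lies outside $L$ if and only if it occurs in a tuple whose output was recorded.
A nondeterministic circuit can guess the tuple and check this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
We may assume that $\beta$ is nondecreasing and $\beta(k)\ge\max(k,1)$. Since
$\hyp$, the function $\nu$ exceeds every polynomial infinitely often. For fixed
$g$ and $s\to\infty$, the number $T$ is polynomial in $s$, and
$T=\Theta(m^{1+1/(2g+2)})$. So for each $g\ge g_0$ we can choose $s=s_g$ such
that
\begin{equation}\label{eq:choice}
g\cdot\beta(Cgm+1)<T\qquad\text{and}\qquad\nu(s_g)>T^g.
\end{equation}
In particular, $n<T$. Let $\Gg_g$ be the finite set of graphs produced by
Lemma~\ref{lem:composition} for $g$ and $s_g$.

For $G\in\Gg_g$ and $r\le g$ we define two instances, each of which is positive
exactly when $\alpha_1(G)\ge k$.
\begin{itemize}
\item For \IS{} with $r=1$, take $(G,k)$. For $r\ge2$, note that
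$\alpha_r(G^{(r)},V(G))=\alpha_1(G)$. Apply Lemma~\ref{lem:hub}(a) to $G^{(r)}$
with $A=V(G)$, and use the parameter $k+1$.
\item For \DS, let $A$ be the set of midpoints of the subdivided edges in
$G^{(2r)}$. Then $\gamma_r(G^{(2r)},A)$ is the vertex cover number
$n-\alpha_1(G)$. Apply Lemma~\ref{lem:hub}(b), and use the parameter $n-k+1$.
\end{itemize}
Let $\Cc$ consist of the graphs of all these instances, for all $g\ge g_0$, and
their subgraphs.

Each $g$ contributes finitely many graphs, and each of them has girth greater
than $g$ after the deletion of at most one vertex. A graph with $K_3$ as a
depth-$\rho$ minor has a cycle of length at most $6\rho+3$. So, for every $\rho$,
only finitely many members of $\Cc$ have $K_4$ as a depth-$\rho$ minor. Hence
$\Cc$ is nowhere dense.

Suppose that, for some $r$, one of the two problems on $\Cc$ has a compression
to $c\cdot\beta(k)$ bits. Take $g\ge\max(g_0,r,c)$. Map a tuple of $T$ strings of
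length $s_g$ to its graph $G\in\Gg_g$, then to the instance above, and then
compress. The parameter is at most $n+1$, so by~\eqref{eq:choice} the output has
fewer than $T$ bits. Since $n<T$ and $r$ is fixed, the whole map is computed by
a circuit of size $T^{\Oh(1)}$, with an exponent independent of $g$.
Lemma~\ref{lem:cover} gives $\nu(s_g)\le T^e$ for some $e$ independent of $g$.
For $g>e$ this contradicts~\eqref{eq:choice}.
\end{proof}

\begin{remark}
Except for independent sets with $r=1$, the instances in this proof are
$3$-degenerate. An annotated subgraph of such an instance on $N$ vertices takes
$\Oh(N\log N)$ bits. So the proof, with $\beta(k)=\lceil k\log_2(k+1)\rceil$,
also shows that the bound on $|Y|$ cannot be made linear on all nowhere dense
classes in Theorem~\ref{thm:ds}, or in Theorem~\ref{thm:is} for $r\ge2$. For
independent sets with $r=1$, our lower bound concerns only the encoding length.
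\end{remark}

\paragraph{Half-graphs and co-matchings}
It remains to show that both patterns must be excluded.

\patterns*

\begin{proof}
For $s\ge3$, consider the directed torus on $\mathbb{Z}_s^2$, with arcs from $c$
to $c+(1,0)$ and to $c+(0,1)$. It is strongly connected. By the Cook--Levin
tableau construction, there is a finite alphabet $\Sigma$ for which the following
problem is $\mathsf{NP}$-hard. Given $s$ and a relation $R_e\subseteq\Sigma^2$
for each arc $e$, decide whether the nodes can be labeled by $\Sigma$ so that
all relations are satisfied.

We combine any number $M$ of instances $(R^i_e)_e$, $i\in[M]$, with the same $s$.
There are two versions of the construction, in which $\triangleleft$ stands for
$\ne$ or for $>$. Let $A=[M]\times\mathbb{Z}_s^2\times\Sigma$. For each node $c$,
make the set $A_c$ of triples with middle entry $c$ a clique. For an arc
$e=(c,c')$, say that $(i,c,a)$ \emph{conflicts along $e$} with $(i',c',a')$ if
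\[i\triangleleft i',\qquad\text{or}\qquad i=i'\text{ and }(a,a')\notin R^i_e.\]
For each $v\in A_c$ and each arc $e$ leaving $c$, attach to $v$ a new path of
length $r-1$. Join its far end, which is $v$ itself if $r=1$, to all vertices
with which $v$ conflicts along $e$. Call the resulting graph $G$.

\begin{claim}
We have $\alpha_r(G,A)\ge s^2$ if and only if one of the $M$ instances is
positive.
\end{claim}

\begin{clproof}
A path between two different cliques with no interior vertex in $A$ has length
exactly $r$ and joins conflicting vertices. So vertices of different cliques are
within distance $r$ exactly when they conflict. A solution of size $s^2$
therefore consists of pairwise non-conflicting vertices $(i_c,c,a_c)$, one for
each $c$. In both versions, $i_c\le i_{c'}$ for every arc $(c,c')$. By strong
connectivity all $i_c$ are equal, and the labels $a_c$ solve the corresponding
instance. The converse is immediate.
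\end{clproof}

If $r=1$, then $A=V(G)$ and we output $(G,s^2)$. If $r\ge2$, we output
$(G^+,s^2+1)$, with $G^+$ from Lemma~\ref{lem:hub}(a). This is an
OR-cross-composition. By~\cite{BJK}, the problem has no compression of
polynomial size on the class of output graphs, in either version. It remains to
check the structure of the two classes.

Let $G'$ be the output graph with the vertex $x$ and the path to $y$ deleted, if
they are present. Every vertex of $G'$ was created for some index $i\in[M]$.
Group the vertices whose descriptions differ only in this index into
\emph{fibres}. Each fibre has edges to a bounded number of other fibres, where
bounds depend only on $r$ and $\Sigma$. Between two given fibres, or inside one,
the adjacency of vertices with indices $i\ne i'$ depends only on whether $i<i'$.

Adding vertices in order of their index shows that any $f$ fibres induce a graph
of clique-width at most $2f$. A ball of bounded radius meets boundedly many
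fibres, so the graphs $G'$ have bounded local clique-width. Such classes are
monadically dependent~\cite{BDGKMST}. Adding a constant number of vertices
preserves monadic dependence, because their neighborhoods can be marked by
colors. So both classes are monadically dependent.

A large half-graph or co-matching in an output graph yields a large one in $G'$.
It has diameter at most $3$ and so meets boundedly many fibres. By the
pigeonhole principle, there is then a large one with each side inside a single
fibre.

If $\triangleleft$ is $\ne$, then every vertex has at most one neighbor or at
most one non-neighbor in any given fibre. This excludes a half-graph of order
$4$ between two fibres. If $\triangleleft$ is $>$, then two fibres lie in a
common clique, or are joined by at most a matching, or the neighborhoods of the
vertices of one in the other are nested. A single fibre is a clique or an
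independent set. Each case excludes a co-matching of order $3$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AA} H.~Adler and I.~Adler. Interpreting nowhere dense graph classes as
a classical notion of model theory. \emph{European J. Combin.} 36:322--330,
2014.

\bibitem{AKK} J.~Ahn, J.~Kim, and O.~Kwon. Unified almost linear kernels for
generalized covering and packing problems on nowhere dense classes.
arXiv:2207.06660.

\bibitem{BJK} H.~L. Bodlaender, B.~M.~P. Jansen, and S.~Kratsch. Kernelization
lower bounds by cross-composition. \emph{SIAM J. Discrete Math.}
28(1):277--305, 2014.

\bibitem{BG} M.~Bonamy and C.~Geniet. $\chi$-boundedness and neighbourhood
complexity of bounded merge-width graphs. Preprint, 2025.

\bibitem{BDGKMST} \'E.~Bonnet, J.~Dreier, J.~Gajarsk\'y, S.~Kreutzer,
N.~M\"ahlmann, P.~Simon, and S.~Toru\'nczyk. Model checking on interpretations
of classes of bounded local cliquewidth. In \emph{LICS 2022}. arXiv:2202.13014.

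\bibitem{BKRTW} \'E.~Bonnet, E.~J. Kim, A.~Reinald, S.~Thomass\'e, and
R.~Watrigant. Twin-width and polynomial kernels. arXiv:2107.02882.

\bibitem{BNOS} S.~Braunfeld, J.~Ne\v{s}et\v{r}il, P.~Ossona de Mendez, and
S.~Siebertz. Decomposition horizons and a characterization of stable hereditary
classes of graphs. \emph{European J. Combin.}, article 104130, 2025.

\bibitem{DK} A.~Dawar and S.~Kreutzer. Domination problems in nowhere-dense
classes. In \emph{FSTTCS 2009}.

\bibitem{DvM} H.~Dell and D.~van Melkebeek. Satisfiability allows no nontrivial
sparsification unless the polynomial-time hierarchy collapses. \emph{J. ACM}
61(4), article 23, 2014.

\bibitem{Drange} P.~G. Drange et al. Kernelization and sparseness: the case of
dominating set. In \emph{STACS 2016}. arXiv:1411.4575.

\bibitem{DEMMPT} J.~Dreier, I.~Eleftheriadis, N.~M\"ahlmann, R.~McCarty,
M.~Pilipczuk, and S.~Toru\'nczyk. First-order model checking on monadically
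stable graph classes. In \emph{FOCS 2024}. arXiv:2311.18740.

\bibitem{DMMPT} J.~Dreier, N.~M\"ahlmann, R.~McCarty, M.~Pilipczuk, and
S.~Toru\'nczyk. Neighborhood complexity and radius-1 merge-width in monadically
dependent graph classes. arXiv:2607.10941.

\bibitem{DMMSV} J.~Dreier, N.~M\"ahlmann, A.~E. Mouawad, S.~Siebertz, and
A.~Vigny. Combinatorial and algorithmic aspects of monadic stability. In
\emph{ISAAC 2022}.

\bibitem{DT} J.~Dreier and S.~Toru\'nczyk. Merge-width and first-order model
checking. In \emph{STOC 2025}.

\bibitem{Dumas} M.~Dumas. Constant-factor approximation of maximum distance-2
independent set in graphs of bounded merge-width. arXiv:2606.31369.

\bibitem{Eickmeyer} K.~Eickmeyer, A.~C. Giannopoulou, S.~Kreutzer, O.~Kwon,
M.~Pilipczuk, R.~Rabinovich, and S.~Siebertz. Neighborhood complexity and
kernelization for nowhere dense classes of graphs. In \emph{ICALP 2017}.
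arXiv:1612.08197.

\bibitem{ER} C.~Einarson and F.~Reidl. A general kernelization technique for
domination and independence problems in sparse classes. In \emph{IPEC 2020}.
arXiv:2002.09028.

\bibitem{FPST} G.~Fabia\'nski, M.~Pilipczuk, S.~Siebertz, and S.~Toru\'nczyk.
Progressive algorithms for domination and independence. In \emph{STACS 2019}.

\bibitem{FS} L.~Fortnow and R.~Santhanam. Infeasibility of instance compression
and succinct PCPs for NP. \emph{J. Comput. System Sci.} 77(1):91--106, 2011.

\bibitem{Guillemot} S.~Guillemot. Parameterized covering in semi-ladder-free
hypergraphs. arXiv:2311.00466.

\bibitem{MS} N.~M\"ahlmann and S.~Siebertz. Existential positive transductions
of sparse graphs. arXiv:2601.15890.

\bibitem{NOPRS} J.~Ne\v{s}et\v{r}il, P.~Ossona de Mendez, M.~Pilipczuk,
R.~Rabinovich, and S.~Siebertz. Rankwidth meets stability. In \emph{SODA 2021},
pages 2014--2033.

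\bibitem{PS} M.~Pilipczuk and S.~Siebertz. Kernelization and approximation of
distance-$r$ independent sets on nowhere dense graphs. \emph{European J.
Combin.} 94, 2021. arXiv:1809.05675.

\bibitem{Poljak} S.~Poljak. A note on stable sets and colorings of graphs.
\emph{Comment. Math. Univ. Carolin.} 15:307--309, 1974.

\bibitem{Welzl} E.~Welzl. Partition trees for triangle counting and other range
searching problems. In \emph{SoCG 1988}, pages 23--33.

\end{thebibliography}
\end{document}
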